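\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On H\"ormander's theorem for stochastic PDEs:\\ the weak condition with coefficients measurable in time}
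\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local hypoellipticity for degenerate linear SPDEs whose coefficients are smooth in space and only predictable in time, under a weak H\"ormander condition that involves brackets with the drift and with the noise vector fields. An It\^o-Wentzell transform removes noise and drift, and leaves a sum of squares of vector fields that are measurable in time. For such operators we show that a polynomial short-time bound on the fundamental solution is equivalent to an averaged bracket condition, in which fields taken at different times are commuted. This characterization appears to be new also in the absence of noise.
\end{abstract}

\section{Introduction}

This paper is about the regularity of solutions to the linear stochastic PDE
\begin{equation}\label{spde}
du=\Big(Lu+X_0u+\frac12\sum_{k=1}^{m'}\cY_k^2u+f\Big)dt+\sum_{k=1}^{m'}(\cY_ku+g_k)\,dW^k_t,\qquad \cY_k=Y_k+\nu_k,
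\end{equation}
where
\begin{equation}\label{L}
L=\frac12\sum_{i=1}^mX_i^2+\sum_{i=1}^mb_iX_i+b_0 .
\end{equation}
Here $W$ is a Wiener process on a filtered probability space satisfying the usual conditions. The $X_i$ and $Y_k$ are vector fields in $d$ space variables, identified with first order operators, and $b_i,\nu_k,f,g_k$ are functions. The Zakai equation of filtering has this form, and so does the Fokker-Planck equation of a diffusion conditioned on a common noise. In these models the coefficients may depend on a control or on the past of the observation. Nothing better than predictability can then be expected in $(t,\omega)$.

H\"ormander's theorem \cite{Hor} has been extended to \eqref{spde} in two directions. Bismut and Michel \cite{BM} and Chaleyat-Maurel and Michel \cite{CM} allow brackets with $X_0$ and $Y_k$, but not general predictable coefficients; see also Kunita \cite{Kun81}. Krylov \cite{Kry1,Kry2} and Qiu \cite{Qiu1,Qiu2} allow predictable coefficients, but assume the \emph{strong} H\"ormander condition: at each time, the brackets of $X_1,\dots,X_m$ alone span the space. Krylov notes in \cite{Kry2} that the condition of \cite{CM}, though global, is much weaker than his. Without noise, Cattiaux and Mesnager \cite{CMe} treat coefficients that are H\"older continuous in time. For coefficients that are only measurable in time, the results we know under the \emph{weak} condition concern equations of Kolmogorov type: see Delarue and Menozzi \cite{DM}, Bramanti and Polidoro \cite{BP} and, for the stochastic Langevin equation, Pascucci and Pesce \cite{PP}.

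Our aim is a H\"ormander theorem for general vector fields that unites the two directions. Theorem \ref{t1} gives hypoellipticity of \eqref{spde}, locally in $(\omega,t,x)$, for predictable coefficients under a weak bracket condition. Theorem \ref{t2} gives a necessary and sufficient condition for the fundamental solution to satisfy Gaussian upper bounds with a polynomial singularity in time.

We start from the idea of \cite{PP}. Wentzell's transform, which also appears in \cite{Kun81,Kry2}, turns the SPDE into a PDE with random coefficients. One follows the weak H\"ormander condition through this change of variables, and then constructs the fundamental solution for fixed $\omega$ by a method that needs no regularity in time. For general vector fields there are two obstacles.
\begin{itemize}
\item[i)] Once noise and drift are removed, the new fields may fail every bracket condition at every single time. We need a form of non-degeneracy that survives the transform. It is the averaged condition (H) of Section \ref{sub2}.
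\item[ii)] There is no Gaussian parametrix to start from, so we use Malliavin calculus. The usual proof through Norris' lemma \cite{Nor} differentiates the fields in time and is not available. We replace it by a Wiener chaos expansion, controlled by two inequalities for Gram matrices of measurable curves.
\end{itemize}

Sections \ref{sub1} and \ref{sub2} illustrate the first point, and Section \ref{results} contains the statements. Section \ref{pathw} collects some pathwise estimates. In Section \ref{IW} we reduce the SPDE and verify (H). Section \ref{det} deals with the deterministic equation, and the proofs are completed in Section \ref{end}.

\subsection{A kinetic equation with oscillating drift}\label{sub1}

In $\R^2$, with coordinates $(x,v)$, take $X_1=\p_v$, $X_0=-a_tv\p_x$ and $Y_1=-\sigma_tv\p_x$, where $a,\sigma$ are bounded predictable processes. Let all other terms in \eqref{spde} vanish. As in \cite[Section 1.1]{PP}, we change variables by
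\[
\hat u_t(x,v)=u_t(x+A_tv,v),\qquad A_t=\int_0^ta_s\,ds+\int_0^t\sigma_s\,dW_s ,
\]
and obtain
\[
\p_t\hat u=\tfrac12(\p_v-A_t\p_x)^2\hat u .
\]
At each time this equation diffuses in one direction only. Its fundamental solution over a time interval $I$ is Gaussian, and the determinant of the covariance is $|I|\min_{\lambda\in\R}\int_I(A_t-\lambda)^2dt$. Smoothing is thus governed by the oscillation of $A$ on short intervals.

A bracket condition imposed at each time cannot detect this. Let $\sigma=0$, and let $a$ be deterministic with values $\pm1$, so that $[X_1,X_0]=\pm\p_x$ for every $t$. Let $a$ switch so fast after some $t_0>0$ that $|A_{t_0+h}-A_{t_0}|\le e^{-1/h^2}$. Set $u_t=0$ for $t\le t_0$, and let $u_{t_0+h}$ be the law of $(\int_0^ha_{t_0+s}B_s\,ds,B_h)$, where $B$ is a Brownian motion. Then $u$ is a solution in $\{v\neq0\}$. Integrating by parts, the first component has variance at most $4he^{-2/h^2}$. For fixed $\e>0$ and small $h$, the box $|x|\le e^{-1/(2h^2)}$, $|v-1|\le\e$ therefore has mass at least $e^{-C/h}$. Hence $u$ is unbounded in every neighbourhood of $(t_0,0,1)$.

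Brackets with a measurable drift can therefore be used only under some sign condition; a convexity hypothesis plays this role in \cite{DM}. Brackets with the noise need no such condition, because quadratic variation does not see signs.

\subsection{Pointwise vs averaged bracket conditions}\label{sub2}

Let $X_1(t),\dots,X_m(t)$ be vector fields that are smooth in $x$ and measurable in $t$. We write $[X,V]=(\nabla V)X-(\nabla X)V$. For $\mathbf i=(i_1,\dots,i_k)\in\{1,\dots,m\}^k$ and $\mathbf t=(t_1,\dots,t_k)$, set
\[
X_{\mathbf i}(\mathbf t)=[X_{i_1}(t_1),[X_{i_2}(t_2),\dots,[X_{i_{k-1}}(t_{k-1}),X_{i_k}(t_k)]\dots]].
\]
Each field is evaluated at its own time. For an interval $I$, let
\begin{equation}\label{Hr}
H_r(I,x,\xi)=\sum_{k=1}^r\sum_{\mathbf i}\int_{I^k}\la X_{\mathbf i}(\mathbf t)(x),\xi\ra^2\,d\mathbf t .
\end{equation}

\begin{definition}
The fields $X_1,\dots,X_m$ satisfy the \emph{averaged H\"ormander condition} on $J\times K$, where $J$ is a compact interval, if there are $r,N\in\mathbb N$ and $c>0$ such that
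\begin{equation}\tag{H}
H_r(I,x,\xi)\ge c|I|^N\qquad\text{for all intervals }I\subset J,\ x\in K,\ |\xi|=1 .
\end{equation}
\end{definition}

\begin{example}
Let $X,X'$ be time-independent fields on a torus of dimension $d\ge2$, whose brackets span at every point. For a Borel set $E$ of times, let $X_1=\mathbf 1_E(t)X$ and $X_2=\mathbf 1_{E^c}(t)X'$. All brackets at equal times vanish. However, with $\mu(I)=\min\{|I\cap E|,|I\setminus E|\}$, for large $r$ we have
\[
c_r\,\mu(I)^r\le\min_{|\xi|=1}H_r(I,x,\xi)\le C_r\,\mu(I).
\]
For the upper bound, take $\xi$ orthogonal to $X(x)$ or to $X'(x)$. Thus (H) holds exactly when $\mu(I)\ge c|I|^N$ for some $c,N$ and all $I$.
\end{example}

We will use the negation of (H) in the following form. If (H) fails, then for each $n$ there is a triple $(I,x,\xi)$ with $H_n(I,x,\xi)\le(|I|/n)^n$. Shrinking $I$ by the factor $n$, we obtain intervals $I_n\subset J$, points $x_n\in K$ and unit vectors $\xi_n$ such that
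\begin{equation}\label{null}
h_n:=|I_n|\to0,\qquad H_r(I_n,x_n,\xi_n)=O(h_n^N)\quad\text{for all }r,N .
\end{equation}

\section{Assumptions and main results}\label{results}

We work on the torus $\T=\R^d/\mathbb Z^d$ and fix an open set $O\subset\T$. For local questions this is no restriction, since a small ball embeds in $\T$ and the coefficients can be cut off outside it.

Let $\cC$ be the class of scalar or vector valued Borel functions on $[0,T]\times\T$ that are smooth in $x$ and have bounded $x$-derivatives of each order $\ge0$. Let $\bC$ be the class of predictable random functions with the same properties, the bounds being independent of $\omega$.

\begin{assumption}[\bf Regularity]\label{A1}
All the coefficients and free terms of \eqref{spde} belong to $\bC$.
\end{assumption}

\begin{definition}
A \emph{solution of \eqref{spde} in $O$} is a process $(u_t)_{t\in[0,T]}$ of distributions on $O$ such that, for every $\chi\in C_c^\infty(O)$:
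\begin{itemize}
\item[i)] $\chi u$ is adapted and has continuous paths in $H^{-l}(\T)$ for some $l$;
\item[ii)] the integral form of \eqref{spde}, tested against $\chi$, holds almost surely for all $t$.
\end{itemize}
\end{definition}

We call $U\in\bC$ a \emph{H\"older field} if, almost surely, $t\mapsto U(t)$ is H\"older continuous in $C^r(\T)$ for every $r$. We call $V\in\bC$ an \emph{It\^o field} if
\[
dV=V^{(0)}dt+\sum_kV^{(k)}dW^k_t\qquad\text{with }V^{(0)},\dots,V^{(m')}\in\bC .
\]
For an It\^o field we set
\begin{align*}
\cD_kV&=V^{(k)}-[Y_k,V],\qquad k\ge1,\\
\cD_0V&=V^{(0)}-[X_0,V]+\sum_k\Big(\frac12[Y_k,[Y_k,V]]-[Y_k,V^{(k)}]\Big).
\end{align*}

\begin{definition}\label{dM}
The \emph{H\"ormander module} $\cM$ of \eqref{spde} in $O$ is the smallest family of vector fields in $\bC$ with the following properties:
\begin{itemize}
\item[i)] $\cM$ contains $X_1,\dots,X_m$ and all fields that vanish on $O$;
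\item[ii)] if $V,V'\in\cM$ and $a\in\bC$, then $aV+V'\in\cM$ and $[V,V']\in\cM$;
\item[iii)] if $V\in\cM$ is an It\^o field, then $\cD_kV\in\cM$ for $k\ge1$;
\item[iv)] let $V_1,\dots,V_p\in\cM$ be It\^o fields, let $U_1,\dots,U_p$ be H\"older fields, and let $A$ be a $p\times p$ matrix with entries in $\bC$ such that $\la A\eta,\eta\ra\ge c|\eta|^2$ on $O$ for some $c>0$. If
\[
\cD_0V_i-\sum_jA_{ij}U_j\in\cM\qquad\text{for every }i,
\]
then $U_1,\dots,U_p\in\cM$.
\end{itemize}
\end{definition}

In this definition time regularity is asked only of auxiliary fields, such as coordinate fields. None is asked of the coefficients of the equation.

\begin{theorem}\label{t1}
Let Assumption \ref{A1} hold. Let $V_1,V_2,\dots$ be a sequence in $\cM$ and let $u$ be a solution of \eqref{spde} in $O$. With probability one, the following holds for every $(t_0,x_0)\in(0,T]\times O$. Suppose that, for some $p\in\mathbb N$ and $c>0$,
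\begin{equation}\label{span}
\sum_{j=1}^p\la V_j(t,x),\xi\ra^2\ge c|\xi|^2,\qquad\xi\in\R^d,
\end{equation}
in a neighbourhood of $(t_0,x_0)$ in $[0,T]\times O$. Then, near $(t_0,x_0)$, $u$ is a function, smooth in $x$, and all its $x$-derivatives are continuous in $(t,x)$.
\end{theorem}

The neighbourhood, $p$ and $c$ may depend on $\omega$. By Section \ref{sub1}, the theorem would be false if the matrix $A$ in iv) were only required to have a bounded inverse.

\begin{example}
\begin{itemize}
\item[a)] Properties i) and ii) alone give the strong H\"ormander condition of \cite{Kry2,Qiu2}.
\item[b)] If $\cD_0V$ is a H\"older field, iv) applies with $A=1$ and $U=\cD_0V$. For deterministic time-independent fields, $\cM$ therefore contains the ideal generated by $X_1,\dots,X_m$ in the Lie algebra of $X_0,\dots,X_m,Y_1,\dots,Y_{m'}$. For deterministic fields that are smooth in $t$, and no noise, $\cD_0V=[\p_t-X_0,V]$, and we recover the parabolic H\"ormander condition.
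\item[c)] Let $x=(x^1,\dots,x^n)$ with $x^j\in\R^{d_0}$, and assume the following near $\overline O$. The fields $X_1,\dots,X_m$ and $Y_k$ are tangent to the first block, and $X_1,\dots,X_m$ span it uniformly. The drift is $X_0=\sum_jF^j\cdot\nabla_{x^j}$, where for $j\ge2$ the function $F^j$ does not depend on $x^1,\dots,x^{j-2}$, and the symmetric part of $\nabla_{x^{j-1}}F^j$ is uniformly positive, or uniformly negative, definite. Applying iv) block by block, all coordinate fields belong to $\cM$. This covers stochastic Kolmogorov chains with a predictable nonlinear drift.
\item[d)] In the plane, let $X_1=\p_v$ and $Y_1=\gamma\,\p_x$ with $\gamma\in\bC$. Then $\cD_1\p_v=(\p_v\gamma)\p_x$. Whatever the drift, solutions are smooth where $|\p_v\gamma|$ is locally bounded away from zero.
\end{itemize}
\end{example}

Our second result is stated in terms of the It\^o-Wentzell transform. Let $\ph_0(x)=x$ and
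\begin{align*}
d\ph_t&=\Big(-X_0+\frac12\sum_k(\nabla Y_k)Y_k\Big)(t,\ph_t)\,dt-\sum_kY_k(t,\ph_t)\,dW_t^k,\\
\rho_t&=\exp\Big(-\sum_k\int_0^t\nu_k(s,\ph_s)\,dW^k_s+\frac12\sum_k\int_0^t(Y_k\nu_k)(s,\ph_s)\,ds\Big).
\end{align*}
By \cite[Sections 4.5--4.6]{Kun}, $\ph_t$ has a version that is a flow of smooth diffeomorphisms of $\T$. Moreover $(\nabla\ph)^{\pm1}$, $\rho^{\pm1}$ and all their $x$-derivatives are H\"older continuous in $(t,x)$, and their suprema have finite moments of every order. For a function $w$ and a vector field $V$ we set
\[
S_tw=\rho_t\cdot(w\circ\ph_t),\qquad \widehat V(t)=(\nabla\ph_t)^{-1}V(t,\ph_t).
\]
We have $S_tX_iS_t^{-1}=\widehat X_i-\widehat X_i\log\rho_t$. Hence, for almost every $\omega$, the operator $\widehat L=S_tLS_t^{-1}$ has the form \eqref{L}, with fields $\widehat X_i$ and coefficients in $\cC$. Let $\widehat P_{t,s}$ be the solution operator of $\p_tw=\widehat Lw$ and put
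\[
\mathbf P_{t,s}=S_t^{-1}\widehat P_{t,s}S_s .
\]

\begin{theorem}\label{t2}
Let Assumption \ref{A1} hold, with $O=\T$ and $f=g_k=0$. Every solution of \eqref{spde} satisfies $u_t=\mathbf P_{t,s}u_s$ for all $s<t$, almost surely. With probability one, the following statements are equivalent:
\begin{itemize}
\item[i)] $\widehat X_1,\dots,\widehat X_m$ satisfy {\rm(H)} on $[0,T]\times\T$;
\item[ii)] there are $C,N$ such that $\|\mathbf P_{t,s}w\|_\infty\le C(t-s)^{-N}\|w\|_{L^1}$ for all $s<t$ and all smooth $w$;
\item[iii)] for all $s<t$ the operator $\mathbf P_{t,s}$ has a smooth kernel $\mathbf\Gamma$, and for all multi-indices $\alpha,\beta$ there are $C,N$, independent of $s,t,x,y$, such that
\[
|\p_x^\alpha\p_y^\beta\mathbf\Gamma(t,x;s,y)|\le\frac{C}{(t-s)^N}\exp\Big(-\frac{\operatorname{dist}(\ph_t^{-1}(x),\ph_s^{-1}(y))^2}{C(t-s)}\Big).
\]
\end{itemize}
The constants may depend on $\omega$. Given a sequence $(V_j)$ in $\cM$, the three statements are true for almost every $\omega$ such that \eqref{span} holds on $[0,T]\times\T$.
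\end{theorem}

Both theorems are proved in Section \ref{end}.

\begin{remark}
Condition (H) characterizes polynomial bounds. It is not necessary for hypoellipticity, as the infinitely degenerate examples of \cite{KS2} show. We do not optimize the exponents and we prove no lower bounds. Since we also assume smoothness in $x$, our results do not contain the two-sided estimates of \cite{DM,PP}.
\end{remark}

\section{Pathwise estimates for measurable curves and It\^o processes}\label{pathw}

In this section $\mathcal E$ is a finite-dimensional Euclidean space. Later it will be the space of $r$-jets of vector fields at a point, that is, of their derivatives of order at most $r$.

Let $p_1,\dots,p_m:[0,T]\to\mathcal E$ be bounded Borel curves, with Gram matrix
\begin{equation}\label{gram}
G(I)=\sum_i\int_Ip_i(t)\otimes p_i(t)\,dt .
\end{equation}
The first lemma says that, on average, the present value of a curve is controlled by its past, at a logarithmic price. It is the continuous-time form of a standard inequality in least squares estimation \cite{LW}.

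\begin{lemma}\label{logdet}
For $\delta\in(0,1]$ there is a Borel function $\kappa\ge1$ such that, for all $s<t$, all $i$ and all $\ell\in\mathcal E$,
\begin{equation}\label{lev}
\la\ell,p_i(t)\ra^2\le\kappa(s,t)\Big(\sum_j\int_s^t\la\ell,p_j(\tau)\ra^2d\tau+\delta|\ell|^2\Big),\qquad\int_s^T\kappa(s,t)\,dt\le C\log\frac2\delta .
\end{equation}
The constant $C$ depends only on $T$, $m$, $\dim\mathcal E$ and the bound for the curves.
\end{lemma}

\begin{proof}
Take $\kappa(s,t)=1+\sum_i\la(\delta+G([s,t]))^{-1}p_i(t),p_i(t)\ra$. The first inequality is Cauchy-Schwarz. The second holds because $\kappa(s,t)-1=\p_t\log\det(\delta+G([s,t]))$ for almost every $t$.
\end{proof}

The second lemma is a pathwise estimate of Norris type, in the spirit of \cite{HM,HP}. The integrands have no regularity in time, so only the time integrals of the drift are controlled.

\begin{lemma}\label{norris}
Let $p,q_0,\dots,q_{m'}$ be predictable $\mathcal E$-valued functions on $[0,T]\times\T$, smooth in $x$. Assume that the supremum over $(t,x)$ of each $x$-derivative of order $\ge0$ has finite moments of every order, and that
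\[
dp=q_0\,dt+\sum_{k\ge1}q_k\,dW^k_t .
\]
Then there is an almost surely finite $C$ such that, for all $x\in\T$, $|\ell|\le1$, all intervals $I\subset[0,T]$ and all $s,t\in I$,
\[
\sum_{k\ge1}\int_I|\la\ell,q_k(\tau,x)\ra|\,d\tau+\Big|\int_s^t\la\ell,q_0(\tau,x)\ra\,d\tau\Big|\le C\Big(\frac1{|I|}\int_I|\la\ell,p(\tau,x)\ra|\,d\tau\Big)^{1/24}.
\]
\end{lemma}

\begin{proof}
Write $z(\tau)=\la\ell,p(\tau,x)\ra$ and $\sigma=\sup_I|z|$. Let
\[
\mathsf M(s,t)=\sum_{k\ge1}\int_s^t\la\ell,q_k\ra\,dW^k,\qquad\mathsf V(s,t)=\sum_{k\ge1}\int_s^t\la\ell,q_k\ra^2d\tau .
\]
All constants below are random, finite and independent of $x,\ell,I$.

\emph{Step 1.} As in \cite[Section 3]{PP}, we combine Burkholder's inequality, Kolmogorov's theorem in $W^{1,a}(\T)$ with $a$ large, and the Sobolev embedding. They show that $p$ is $\frac13$-H\"older continuous in $t$, uniformly in $x$. So $|z|\ge\sigma/2$ on a subinterval of $I$ of length at least $\min\{|I|/2,c\sigma^3\}$. Since $\sigma$ and $|I|$ are bounded,
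\begin{equation}\label{n1}
\sigma^4\le\frac C{|I|}\int_I|z|\,d\tau .
\end{equation}

\emph{Step 2.} Consider the uniform grid of $[0,T]$ with step $\eta=T2^{-j}$, and let $\lfloor\tau\rfloor$ be the last grid point before $\tau$. By Burkholder's inequality and the Sobolev embedding,
\[
\sup_{t,x}\Big|\int_0^t\big(p(\tau,x)-p(\lfloor\tau\rfloor,x)\big)\otimes dp(\tau,x)\Big|
\]
is $O(\eta^{1/2})$ in every $L^a(\Omega)$. By the Borel-Cantelli lemma it is at most $C\eta^{1/3}$ for all $j$. By It\^o's formula, between any two grid points $\mathsf V$ then differs from the sum of the squared grid increments of $z$ by at most $C\eta^{1/3}$. The two incomplete cells at the ends of $I$ contribute at most $C\eta$. Hence $\mathsf V(s,t)\le C(\eta^{-1}\sigma^2+\eta^{1/3})$ for $s,t\in I$. Optimizing in $j$,
\begin{equation}\label{n2}
\mathsf V(s,t)\le C\sigma^{1/2},\qquad s,t\in I .
\end{equation}

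\emph{Step 3.} Both $\mathsf M$ and $\mathsf V$ are $\frac13$-H\"older continuous in $(s,t,x,\ell)$. For $\e=2^{-j}$, take an $\e^4$-net of this parameter set, with cardinality polynomial in $1/\e$. At each point of the net, the exponential martingale inequality gives
\[
P\big(|\mathsf M|\ge\e^{1/3},\ \mathsf V\le2\e\big)\le2\exp(-\e^{-1/3}/4).
\]
By Borel-Cantelli and continuity, for all large $j$ and all values of the parameters, $\mathsf V\le\e$ implies $|\mathsf M|\le2\e^{1/3}$. Therefore $|\mathsf M|\le C\mathsf V^{1/3}$, and by \eqref{n2}
\[
\Big|\int_s^t\la\ell,q_0\ra\,d\tau\Big|\le2\sigma+|\mathsf M(s,t)|\le C\sigma^{1/6},\qquad s,t\in I.
\]
The lemma follows from this, \eqref{n2} and \eqref{n1}.
\end{proof}

\section{It\^o-Wentzell reduction and the averaged condition}\label{IW}

Throughout this section Assumption \ref{A1} is in force. We first record how the transform acts on vector fields and on solutions.

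\begin{lemma}[\bf It\^o-Wentzell formulas]\label{lIW}
\begin{itemize}
\item[a)] If $V$ is an It\^o field, then $d\widehat V=\widehat{\cD_0V}\,dt+\sum_k\widehat{\cD_kV}\,dW^k_t$.
\item[b)] Let $u$ solve \eqref{spde} in $\T$, where now $f,g_k$ may be any predictable $H^{-l}(\T)$-valued processes with bounded paths. Then, in the sense of distributions,
\begin{equation}\label{red}
d(S_tu_t)=\Big(\widehat LS_tu_t+S_t\big(f-\sum_k\cY_kg_k\big)\Big)dt+\sum_kS_tg_k\,dW^k_t .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For a fixed smooth field $V$, It\^o's formula gives
\begin{equation}\label{pull}
d\widehat V=\Big(-\widehat{[X_0,V]}+\frac12\sum_k\widehat{[Y_k,[Y_k,V]]}\Big)dt-\sum_k\widehat{[Y_k,V]}\,dW^k_t .
\end{equation}
For an It\^o field, the It\^o-Wentzell formula \cite[Theorem 3.3.1]{Kun} adds the pull-back of $dV$ and the covariation term $-\sum_k\widehat{[Y_k,V^{(k)}]}\,dt$. This proves a).

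For a fixed smooth function $w$, It\^o's formula gives
\[
d(S_tw)=S_t\Big(-X_0+\frac12\sum_k\cY_k^2\Big)w\,dt-\sum_kS_t\cY_kw\,dW^k_t .
\]
Let $\psi$ be a test function. The process $S_t^*\psi$ is adapted and continuous in every Sobolev space. By the last identity, it is an It\^o process in each of them, with
\[
d(S_t^*\psi)=\Big(-X_0+\frac12\sum_k\cY_k^2\Big)^*S_t^*\psi\,dt-\sum_k\cY_k^*S_t^*\psi\,dW^k_t .
\]
Now apply the product rule for Hilbert space valued It\^o processes to $\la u_t,S_t^*\psi\ra$. The covariation term is $-\sum_k\la S_t\cY_k(\cY_ku+g_k),\psi\ra\,dt$. The terms containing $X_0u$, $\cY_k^2u$ and $\cY_ku$ cancel, and \eqref{red} remains.
\end{proof}

The main result of the section is that \eqref{span} turns into (H).

\begin{proposition}\label{pH}
Let $(V_j)$ be a sequence in $\cM$. With probability one, the following holds for all compact intervals $J\subset[0,T]$ and all closed balls $K$ of radius less than $\frac12$. If $\ph_t(K)\subset O$ for $t\in J$, and \eqref{span} holds on $\{(t,\ph_t(x)):t\in J,\ x\in K\}$, then $\widehat X_1,\dots,\widehat X_m$ satisfy {\rm(H)} on $J\times K$.
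\end{proposition}

\begin{proof}
Each $V_j$ is produced by finitely many applications of Definition \ref{dM}, so only countably many It\^o and H\"older fields are involved. By Lemma \ref{lIW} a), we can apply Lemma \ref{norris} to the jets of all orders of the pull-backs of these It\^o fields. We fix $\omega$ outside all the corresponding null sets.

Suppose that (H) fails, and take $(I_n,x_n,\xi_n)$ as in \eqref{null}. Call a numerical sequence \emph{negligible} if it is $O(h_n^N)$ for every $N$. Call a family of vector fields in $\cC$ \emph{null} if, for every $k\ge1$ and all members $Z_1,\dots,Z_k$, the sequence
\begin{equation}\label{nullfam}
\int_{I_n^k}\big|\la[Z_1(t_1),[Z_2(t_2),\dots,Z_k(t_k)]\dots](x_n),\xi_n\ra\big|\,d\mathbf t
\end{equation}
is negligible. The integrands are bounded, so we may equally use $L^2$ norms. By the Jacobi identity, we may also arrange the brackets in any other way. The family $\{\widehat X_1,\dots,\widehat X_m\}$ is null. By Zorn's lemma it is contained in a maximal null family $\cN$.

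We show that $\widehat V_j\in\cN$ for all $j$. This is a contradiction, because \eqref{span} gives
\[
\sum_{j\le p}\int_{I_n}\la\widehat V_j(t,x_n),\xi_n\ra^2dt\ge c'h_n .
\]
It suffices to check that each operation of Definition \ref{dM} preserves the property $\widehat V\in\cN$.

\emph{Step 1: linear combinations.} By the Leibniz rule, an iterated bracket of fields $a_i(t_i)Z_i(t_i)$ with $a_i\in\cC$ is a combination, with bounded coefficients, of iterated brackets of some of the $Z_i(t_i)$. By maximality, $\cN$ is a module over the scalar functions in $\cC$. It also contains every field whose jets vanish on $J\times K$.

\emph{Step 2: brackets at equal times.} Let $Z,Z'\in\cN$. We prove that $\cN\cup\{[Z,Z']\}$ is null, by induction on the number of entries of \eqref{nullfam} equal to $[Z,Z']$. Select one such entry and freeze the times of the others. The integrand is then $|\Lambda(p(t),p'(t))|$, where $p,p'$ are jets of $Z,Z'$ at $x_n$ and $\Lambda$ is a bilinear form of bounded norm. By Lemma \ref{logdet} and Cauchy-Schwarz,
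\[
\Big(\int_{I_n}|\Lambda(p(t),p'(t))|\,dt\Big)^2\le C\log\frac2\delta\,\Big(\int_{I_n^2}\Lambda(p(s),p'(t))^2\,ds\,dt+\delta\Big).
\]
On the right, the selected entry has become $[Z(s),Z'(t)]$. After integration over the frozen times, the double integral is negligible by the induction hypothesis. Taking $\delta=h_n^N$ with $N$ arbitrary, we conclude that $[Z,Z']\in\cN$.

\emph{Step 3: domination.} Say that $Z\in\cC$ is \emph{dominated} by $Z_1,\dots,Z_p$ if for each $r$ there are $C$ and $\theta\in(0,1]$ such that
\begin{equation}\label{dom}
\int_I|\ell(Z(t))|\,dt\le C\Big(\frac1{|I|}\sum_i\int_I|\ell(Z_i(t))|\,dt\Big)^\theta
\end{equation}
for all $I\subset J$, all $x\in K$, and all linear functionals $\ell$ of norm at most one on $r$-jets at $x$. If all $Z_i$ belong to $\cN$, so does $Z$. Indeed, the bracket in \eqref{nullfam} is a bounded linear functional of the jet of any one entry. So \eqref{dom} and H\"older's inequality remove the occurrences of $Z$ one at a time.

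By Lemma \ref{norris}, $\widehat{\cD_kV}$ is dominated by $\widehat V$ for $k\ge1$. This settles property iii).

\emph{Step 4: brackets with the drift.} In the situation of property iv), we have
\[
\widehat{\cD_0V_i}=\sum_j\tilde A_{ij}\widehat U_j+R_i,\qquad\tilde A=A(t,\ph_t),\qquad\widehat V_i,R_i\in\cN .
\]
Take $r,I,x,\ell$ as in Step 3. For $|\alpha|\le r$ and a small $\e>0$, define $\ell_\alpha(Z)=\e^{-|\alpha|}\ell((\cdot-x)^\alpha Z)$. Taylor's formula gives
\[
\ell_\alpha(\tilde A_{ij}Z)=\sum_{|\gamma|\le r-|\alpha|}\e^{|\gamma|}\frac{\p^\gamma\tilde A_{ij}(t,x)}{\gamma!}\,\ell_{\alpha+\gamma}(Z).
\]
Therefore the vector $\zeta_t=(\ell_\alpha(\widehat U_j(t)))_{\alpha,j}$ satisfies
\[
\big(\ell_\alpha(\widehat{\cD_0V_i}-R_i)\big)_{\alpha,i}=\mathbf A_t\zeta_t,\qquad\mathbf A_t=\mathrm{Id}\otimes\tilde A(t,x)+O(\e).
\]
Fix $\e$, independently of $I,x,\ell$, so that $\la\mathbf A_t\zeta,\zeta\ra\ge\frac c2|\zeta|^2$. Put
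\[
\mu=\frac1{|I|}\sum_{\alpha,i}\int_I\big(|\ell_\alpha(\widehat V_i)|+|\ell_\alpha(R_i)|\big)\,dt .
\]
By Lemma \ref{norris}, $|\int_s^t\mathbf A_\tau\zeta_\tau\,d\tau|\le C\mu^{1/24}$ for $s,t\in I$. Also, $\zeta$ is bounded and H\"older continuous with some exponent $\vartheta>0$, uniformly in $x$ and $\ell$. For $\eta\in(0,T]$, divide $I$ into at most $2T/\eta$ intervals of length at most $\eta$. Freezing the second factor below on each of them, we get
\[
\frac c2\int_I|\zeta_t|^2dt\le\int_I\la\mathbf A_t\zeta_t,\zeta_t\ra\,dt\le C\big(\eta^{-1}\mu^{1/24}+\eta^\vartheta\big).
\]
Optimizing in $\eta$ gives $\int_I|\ell(\widehat U_j)|\,dt\le C\mu^\theta$ for some $\theta>0$. Expanding $(\cdot-x)^\alpha$, we see that $\widehat U_j$ is dominated by the products of $\widehat V_i$ and $R_i$ with the monomials of degree at most $r$, cut off away from $K$. These products lie in $\cN$ by Step 1. Hence $\widehat U_j\in\cN$.
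\end{proof}

\section{Sums of squares measurable in time}\label{det}

In this section $L$ is a deterministic operator of the form \eqref{L} with coefficients in $\cC$. For smooth data at time $s$, the equation $\p_tw=Lw$ has a unique solution $P_{t,s}w_s$ that is smooth in $x$. The operators $P_{t,s}$ are bounded on each Sobolev space, uniformly in $s\le t$. No non-degeneracy is needed for these facts; see \cite{RL}. The adjoint of $L$ has the same form. By duality, $P_{t,s}$ extends to distributions, and Duhamel's formula holds for distributional solutions.

\begin{theorem}\label{t3}
The following statements are equivalent:
\begin{itemize}
\item[i)] $X_1,\dots,X_m$ satisfy {\rm(H)} on $[0,T]\times\T$;
\item[ii)] there are $C,N$ such that $\|P_{t,s}w\|_\infty\le C(t-s)^{-N}\|w\|_{L^1}$ for all $s<t$ and all smooth $w$;
\item[iii)] for all $s<t$ the operator $P_{t,s}$ has a smooth kernel $\Gamma$, and for all $\alpha,\beta$ there are $C,N$ such that
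\begin{equation}\label{gauss}
|\p_x^\alpha\p_y^\beta\Gamma(t,x;s,y)|\le\frac C{(t-s)^N}\exp\Big(-\frac{\operatorname{dist}(x,y)^2}{C(t-s)}\Big),\qquad s<t,\ x,y\in\T.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{t3}}

Clearly iii) implies ii). For the other implications we use the Feynman-Kac formula. Let $B$ be an $m$-dimensional Brownian motion on an auxiliary probability space. On $I=[s,t]$, consider in $\R^d$ the equations
\begin{align}
dZ_\tau&=\sum_iX_i(\tau,Z_\tau)\,dB^i_\tau+\frac12\sum_i\big((\nabla X_i)X_i\big)(\tau,Z_\tau)\,d\tau,&Z_s&=x,\label{Z}\\
dR_\tau&=R_\tau\Big(\sum_ib_i(\tau,Z_\tau)\,dB^i_\tau+b_0(\tau,Z_\tau)\,d\tau\Big),&R_s&=1.\notag
\end{align}
If the coefficients are first reflected by $\tau\mapsto s+t-\tau$, then
\begin{equation}\label{FK}
P_{t,s}w(x)=E[R_tw(Z_t)].
\end{equation}
The reflection preserves (H) on $I\times\T$, the quantities $H_r(I,x,\xi)$ and all bounds on the coefficients. We therefore omit it from the notation. The suprema over $I$ of $R^{\pm1}$ and $|(\nabla Z)^{\pm1}|$ have moments of every order, bounded uniformly in $x$ and $I$.

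The Malliavin matrix of $Z_t$ is $(\nabla Z_t)Q_I(\nabla Z_t)^*$, where
\[
\la Q_I\xi,\xi\ra=\sum_j\int_I\la(\nabla Z_\tau)^{-1}X_j(\tau,Z_\tau),\xi\ra^2d\tau .
\]
In Sections \ref{s1}--\ref{s3} we assume (H) and write $h=|I|$. The constants there are independent of $I$, of $x$ and of the unit vector $\xi$.

\subsubsection{Ordering the times}\label{s1}

The diffusion sees only brackets whose times are ordered. Accordingly, we set
\[
a_k=a_k(I,x,\xi)=\Big(\sum_{\mathbf i}\int_{I^k\cap\{t_1<\dots<t_k\}}\la X_{\mathbf i}(\mathbf t)(x),\xi\ra^2d\mathbf t\Big)^{1/2}.
\]

\begin{lemma}\label{order}
Let $r,N$ be as in {\rm(H)}. For all sufficiently small $h$ we have $\max_{k\le r}a_k\ge h^{N+r}$.
\end{lemma}

\begin{proof}
Let $p_i(t)$ be the $r$-jet of $X_i(t)$ at $x$, let $G$ be as in \eqref{gram}, and put $\delta=h^{N+r+1}$. For $k\le r$,
\[
\la X_{\mathbf i}(\mathbf t)(x),\xi\ra=\Lambda_k\big(p_{i_1}(t_1),\dots,p_{i_k}(t_k)\big),
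\]
where $\Lambda_k$ is a $k$-linear form of bounded norm.

Set $\Delta(I')=\det(\delta+G(I'))$ and start from $I'=I$. Divide $I'$ into $r$ equal consecutive parts $I'_1,\dots,I'_r$. If $\Delta(I'_j)<h\Delta(I')$ for some $j$, replace $I'$ by $I'_j$ and repeat. Since $\delta^{\dim\mathcal E}\le\Delta\le C$, the number of repetitions is bounded independently of $h\le\frac12$. We end with an interval $I'$ such that $|I'|\ge c_1h$ and $\Delta(I'_j)\ge h\Delta(I')$ for all $j$.

The eigenvalues of $(\delta+G(I'))^{-1}(\delta+G(I'_j))$ lie in $(0,1]$ and have product at least $h$. So each of them is at least $h$, and
\[
G(I')\le h^{-1}\big(G(I'_j)+\delta\big).
\]
Apply this in the $j$-th argument of $\Lambda_k$, for $j=1,\dots,k$. The domain $(I')^k$ is replaced by $I'_1\times\dots\times I'_k$, on which the times are ordered. Hence
\[
c(c_1h)^N\le H_r(I',x,\xi)\le h^{-r}\Big(\sum_{k\le r}a_k^2+C\delta\Big).
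\]
For small $h$ this gives $\sum_{k\le r}a_k^2\ge c_2h^{N+r}$, and the lemma follows.
\end{proof}

\subsubsection{Chaos expansion}\label{s2}

Stochastic Taylor expansions were used to bound the Malliavin matrix by Kusuoka and Stroock \cite{KS2}. Here the kernels are arbitrary measurable functions of time, and we must rule out that the It\^o corrections cancel the leading terms.

\begin{proposition}\label{onestep}
Let $M=4(N+r)$. There are $h_0,\pi_0\in(0,1)$ such that
\[
P\big(\la Q_I\xi,\xi\ra\ge h^{M+1}\big)\ge\pi_0\qquad\text{whenever }h\le h_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} For a fixed smooth field $V$, let $\Phi_\tau(V)=\la(\nabla Z_\tau)^{-1}V(Z_\tau),\xi\ra$. Set
\[
\mathcal A_i(\tau)V=[X_i(\tau),V],\qquad\mathcal A_0(\tau)=\frac12\sum_{i\ge1}\mathcal A_i(\tau)^2,\qquad B^0_\tau=\tau .
\]
As in \eqref{pull},
\begin{equation}\label{Phi}
\Phi_\tau(V)=\la V(x),\xi\ra+\sum_{i=0}^m\int_s^\tau\Phi_{\tau'}\big(\mathcal A_i(\tau')V\big)\,dB^i_{\tau'} .
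\end{equation}
We regard $F=(\Phi_\tau(X_j(\tau)))_{\tau\in I,\,j\le m}$ as a random element of $\mathcal H=L^2(I;\R^m)$, so that $\la Q_I\xi,\xi\ra=|F|_{\mathcal H}^2$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega;\mathcal H)$.

Iterate \eqref{Phi}, treating the times that have already appeared as parameters. No time derivative of the fields occurs. For a word $w=(w_1,\dots,w_l)$ in the letters $0,\dots,m$, let
\[
F_w(\tau,j)=\int_{s<t_1<\dots<t_l<\tau}\big\la\big(\mathcal A_{w_1}(t_1)\cdots\mathcal A_{w_l}(t_l)X_j(\tau)\big)(x),\xi\big\ra\,dB^{w_1}_{t_1}\cdots dB^{w_l}_{t_l}.
\]
Give the letter $0$ weight two and the other letters weight one. Let $\bar F$ be the sum of the $F_w$ over words of weight at most $M-1$, the empty word included. For each $\tau$, the remainder is a finite sum of iterated integrals of weight $M$ or $M+1$, whose integrands have bounded moments. By the Burkholder and Minkowski inequalities,
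\begin{equation}\label{rem}
\|F-\bar F\|_4\le Ch^{(M+1)/2}.
\end{equation}

\emph{Step 2.} If $w$ has $n-1$ nonzero letters, then $F_w$ lies in the Wiener chaos of order $n-1$. By the It\^o isometry, the sum of these $F_w$ over the words without zeros has $\|\cdot\|_2$-norm equal to $a_n$. We claim that, if $w$ also has $q\ge1$ zeros and $n+2q\le M$, then
\begin{equation}\label{contr}
\|F_w\|_2\le C|\log h|^{q/2}\big(a_{n+2q}+h^M\big).
\end{equation}

Let $p_i$ be the $M$-jet of $X_i$ at $x$. Call $\tau_1<\dots<\tau_q$ the times of the zero letters. The kernel of $F_w$, as a multiple Wiener integral with values in $\mathcal H$, is a function of the other $n$ times. It is a finite sum of terms
\begin{equation}\label{ker}
2^{-q}\int\Lambda\big(\dots,p_{j_1}(\tau_1),p_{j_1}(\tau_1),\dots,p_{j_q}(\tau_q),p_{j_q}(\tau_q),\dots\big)\,d\tau_1\cdots d\tau_q .
\end{equation}
Here $\Lambda$ is the $(n+2q)$-linear form given by the iterated bracket, and the integration respects the order of all the times.

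Let $s_e$ be the time that immediately precedes $\tau_e$ in the word, with $s_e=s$ if there is none. For $e=1,\dots,q$, apply \eqref{lev} on $[s_e,\tau_e]$, with $\delta=h^{2M}$, to the first of the two arguments $p_{j_e}(\tau_e)$. The square of the integrand in \eqref{ker} is then at most
\[
\prod_{e=1}^q\kappa(s_e,\tau_e)\,\Big(\sum_{j'_1,\dots,j'_q}\int\Lambda\big(\dots,p_{j'_1}(\tau'_1),p_{j_1}(\tau_1),\dots,p_{j'_q}(\tau'_q),p_{j_q}(\tau_q),\dots\big)^2d\tau'+C\delta\Big),
\]
where $\tau'_e$ ranges over $(s_e,\tau_e)$. All $n+2q$ times in this expression are ordered. Integrating in $\tau_q$ first and in $\tau_1$ last, the product of the $\kappa$'s has integral at most $C|\log h|^q$. Apply Cauchy-Schwarz in $(\tau_1,\dots,\tau_q)$, and then integrate the square of \eqref{ker} over the other $n$ times. This gives \eqref{contr}.

\emph{Step 3.} Choose $n\in\{1,\dots,M\}$ that maximizes $h^{-n/4}a_n$. By Lemma \ref{order} and maximality,
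\[
a_n\ge h^{N+r+M/4}=h^{M/2},\qquad a_{n+2q}\le h^{1/2}a_n\quad\text{if }q\ge1,\ n+2q\le M .
\]
By \eqref{contr}, for small $h$ the projection of $\bar F$ on the chaos of order $n-1$ has norm at least $a_n/2$. So $\|\bar F\|_2\ge h^{M/2}/2$.

Hypercontractivity gives $\|\bar F\|_4\le3^{M/2}\|\bar F\|_2$, since $\bar F$ is a polynomial of degree at most $M$ in Gaussian variables. This is \cite[Theorem 5.10]{Jan}; the Hilbert space valued case follows by Minkowski's inequality. Together with \eqref{rem}, we obtain $\|F\|_2\ge h^{M/2}/4$ and $\|F\|_4\le C\|F\|_2$ for small $h$. The Paley-Zygmund inequality, applied to $|F|^2_{\mathcal H}$, completes the proof.
\end{proof}

\subsubsection{Gaussian bounds for the fundamental solution}\label{s3}

Now let $I$ be any interval. Divide it into $n$ equal parts, with $n\ge\max\{1/h,T/h_0\}$, so that their length lies between $n^{-2}$ and $h_0$. Consider the part that starts at time $s_j$. Its contribution to $\la Q_I\xi,\xi\ra$ is the quadratic form of Proposition \ref{onestep} for the initial point $Z_{s_j}$, evaluated at $((\nabla Z_{s_j})^{-1})^*\xi$.

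Let $\Omega_n$ be the event that $|\nabla Z|$ and $|(\nabla Z)^{-1}|$ are at most $n$ on $I$. By the Markov property,
\[
P\big(\Omega_n\cap\{\la Q_I\xi,\xi\ra<n^{-2M-4}\}\big)\le(1-\pi_0)^n .
\]
On $\Omega_n$ we have $|Q_I|\le Cn^2$. Let $\lambda$ be the least eigenvalue of $Q_I$. A union bound over a net of the unit sphere, with mesh $cn^{-2M-6}$, gives
\[
P\big(\lambda<\tfrac12n^{-2M-4}\big)\le Cn^{C}(1-\pi_0)^n+P(\Omega_n^c)\le C_qn^{-q}\qquad\text{for every }q .
\]
Consequently
\begin{equation}\label{mall}
\|\lambda^{-1}\|_{L^q(\Omega)}\le C_qh^{-2M-4},\qquad q<\infty .
\end{equation}

We now use two standard facts of Malliavin calculus, neither of which requires regularity in time; see \cite{KS1} and \cite[Sections 2.1--2.2]{Nua}.
\begin{itemize}
\item[-] The variables $Z_t-x$, $R_t$ and their $x$-derivatives are bounded in every space $\mathbb D^{k,q}$, uniformly in $x$ and $I$.
\item[-] For $\Psi\in\mathbb D^\infty$ and a multi-index $\beta$, one has $E[\Psi\,\p^\beta w(Z_t)]=E[\Psi_\beta\,w(Z_t)]$ for all $w\in C^\infty_c(\R^d)$. The $L^2$ norm of $\Psi_\beta$ is bounded by a polynomial in finitely many $\mathbb D^{k,q}$ norms of $\Psi$ and $Z_t-x$, and $L^q$ norms of the inverse Malliavin matrix.
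\end{itemize}
By \eqref{mall}, they give
\[
\p_x^\alpha E[R_t\,\p^\beta w(Z_t)]=E[\Psi_{\alpha\beta}\,w(Z_t)],\qquad\|\Psi_{\alpha\beta}\|_{L^2}\le Ch^{-N_{\alpha\beta}} .
\]
Thus every derivative $\p_x^\alpha\p_y^\beta$ of the kernel of \eqref{FK} on $\R^d$ is a measure in the second variable. Its total variation on the ball with centre $y$ and radius $\sqrt h$ is at most
\[
Ch^{-N_{\alpha\beta}}P\big(|Z_t-y|\le\sqrt h\big)^{1/2}\le Ch^{-N_{\alpha\beta}}e^{-|x-y|^2/(Ch)},
\]
because the coefficients of \eqref{Z} are bounded. The Sobolev embedding on this ball turns these bounds into pointwise ones, at the cost of a further power of $h$. Summing over the translates of $y$ by $\mathbb Z^d$, we obtain \eqref{gauss}. So i) implies iii).

\subsubsection{Necessity of the averaged condition}

Assume that ii) holds with exponent $N$ and that (H) fails. Take $(I_n,x_n,\xi_n)$ as in \eqref{null} and fix an integer $M>2N$. We will construct an approximate first integral of the diffusion, by the formal version of Nagano's theorem \cite{Nag}.

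\emph{Step 1.} Fix a free ultrafilter on $\mathbb N$; ``for most $n$'' will mean on a set of the ultrafilter. Consider the ring of real sequences $(c_n)$ such that, for some $k$, $|c_n|\le h_n^{-k}$ for most $n$. Factor out the sequences such that, for every $k$, $|c_n|\le h_n^k$ for most $n$. The quotient $\K$ is Robinson's field of asymptotic numbers. It is a field because a nonzero class satisfies $|c_n|>h_n^k$ for some $k$ and most $n$. Let $\xi\in\K^d$ be the class of $(\xi_n)$.

Choose orthonormal functions $e_{n,1},\dots,e_{n,D}$ in $L^2(I_n)$, with $D$ independent of $n$, whose span contains all components of the $M$-jets of the $X_i(\cdot)$ at $x_n$. Define the time-independent fields $E_{n,a,i}=\int_{I_n}e_{n,a}(t)X_i(t)\,dt$. Their derivatives of each order are bounded uniformly in $n$. For almost every $t\in I_n$,
\begin{equation}\label{exp}
X_i(t)\quad\text{and}\quad\sum_ae_{n,a}(t)E_{n,a,i}\quad\text{have the same $M$-jet at }x_n .
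\end{equation}
The Taylor series of the sequences $(E_{n,a,i})_n$ at $x_n$ define formal vector fields over $\K$, in a variable $y$. Let $\mathfrak g$ be the Lie algebra over $\K$ that they generate. By \eqref{null} and Cauchy-Schwarz, $\la V(0),\xi\ra=0$ for every $V\in\mathfrak g$.

\emph{Step 2.} We claim that there is a formal series $\psi=\la\xi,y\ra+O(|y|^2)$ over $\K$ such that
\begin{equation}\label{first}
(V_1\cdots V_k\psi)(0)=0\qquad\text{for all }k\ge0\text{ and }V_1,\dots,V_k\in\mathfrak g .
\end{equation}
Choose $U_1,\dots,U_p\in\mathfrak g$ whose values at $0$ form a basis of $\{V(0):V\in\mathfrak g\}$. Choose linear forms $\lambda_i$ with $\lambda_i(U_j(0))=\delta_{ij}$. With $U^\beta=U_1^{\beta_1}\cdots U_p^{\beta_p}$, we have
\[
(U^\beta\lambda^\gamma)(0)=\beta!\,\delta_{\beta\gamma}\qquad\text{whenever }|\beta|\le|\gamma| .
\]
So we can recursively choose the coefficients of $\psi=\la\xi,y\ra+\sum_{|\gamma|\ge2}c_\gamma\lambda^\gamma$ in such a way that $(U^\beta\psi)(0)=0$ for all $\beta$. For $|\beta|\le1$ this holds automatically.

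The space $\mathfrak g$ is spanned by the $U_j$ and by the elements that vanish at $0$. By the Poincar\'e-Birkhoff-Witt theorem, every product $V_1\cdots V_k$ is a linear combination of products $V'_1\cdots V'_lU^\beta$ with all $V'_j(0)=0$. Those with $l\ge1$ give zero at the origin, whatever series they act on. This proves \eqref{first}.

\emph{Step 3.} Truncate $\psi$ at degree $M$, choose representatives of its coefficients, and multiply by a fixed cut-off function equal to one near $y=0$. We get functions $\psi_n$ on $\R^d$ with $\psi_n(x_n)=0$ and $\nabla\psi_n(x_n)=\xi_n$. For some $k_0\ge1$, the numbers $\eta_n=h_n^{k_0}$ satisfy $\|\psi_n\|_{C^{M+2}}\le\eta_n^{-1/4}$ for most $n$.

Run \eqref{Z} from $x_n$ on an interval $[s,t]\subset I_n$ of length $\eta_n$. Expand $\psi_n(Z_t)$ by iterating It\^o's formula up to weight $M$. By \eqref{exp}, each term is a finite sum of products of two factors. The first is an iterated integral of differentials $e_{n,a}\,dB^i$ and $e_{n,a}e_{n,a'}\,d\tau$, which has bounded $L^2$ norm. The second is a number whose class in $\K$ vanishes, by \eqref{first}. The remainder has $L^2$ norm at most $C\eta_n^{-1/4}\eta_n^{(M+1)/2}$. Hence $\|\psi_n(Z_t)\|_{L^2}\le\eta_n^{M/2}$ for most $n$.

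By Chebyshev's inequality, for a large constant $C_0$, the open set
\[
\Sigma_n=\{z:|z-x_n|<C_0\sqrt{\eta_n},\ |\psi_n(z)|<2\eta_n^{M/2}\}
\]
contains $Z_t$ with probability at least $\frac12$. On the ball $|z-x_n|<C_0\sqrt{\eta_n}$ we have $\la\nabla\psi_n,\xi_n\ra\ge\frac12$, so $|\Sigma_n|\le C\eta_n^{M/2}$. By Cauchy-Schwarz, \eqref{FK} and ii), for most $n$,
\[
\tfrac14\le P(Z_t\in\Sigma_n)^2\le E[R_t^{-1}]\,E[R_t\mathbf 1_{\Sigma_n}(Z_t)]\le C\eta_n^{M/2-N}.
\]
The right-hand side tends to zero, a contradiction. So ii) implies i), and Theorem \ref{t3} is proved. \qed

\subsection{Local regularity}

\begin{corollary}\label{local}
Let {\rm(H)} hold on $J\times K$, where $J=[s,s']$ and $K$ is a closed ball with centre $x_0$. Let $w\in C(J;H^{-l}(\T))$ satisfy $\p_tw=Lw+F$ in the interior of $J\times K$, with $F\in\cC$. Then, for $t\in(s,s']$ and $x$ in a fixed neighbourhood of $x_0$, $w$ is smooth in $x$ and its $x$-derivatives are continuous in $(t,x)$.
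\end{corollary}

\begin{proof}
Let $\chi_0$ be a smooth function that vanishes near $x_0$ and equals one outside $K$. Add $\chi_0\p_1,\dots,\chi_0\p_d$ to the list of the $X_i$. The operator does not change near $x_0$, and (H) now holds on $J\times\T$. Let $P_{t,\tau}$ refer to the new operator.

Take a cut-off function $\chi$, equal to one near $x_0$ and supported in the interior of $K\cap\{\chi_0=0\}$. Duhamel's formula gives
\[
\chi w_t=P_{t,s}(\chi w_s)+\int_s^tP_{t,\tau}(\chi F_\tau)\,d\tau+\int_s^tP_{t,\tau}\big([\chi,L]w_\tau\big)\,d\tau .
\]
The first term is smooth for $t>s$, by \eqref{gauss}. The second is bounded in every Sobolev space. In the third, $[\chi,L]w_\tau$ is bounded in $H^{-l-1}$ and vanishes near $x_0$. By \eqref{gauss}, all derivatives of $\Gamma$ are bounded away from the diagonal, uniformly in time, so this term is smooth near $x_0$.

Thus all $x$-derivatives of $w$ are bounded near $x_0$, locally uniformly in $t>s$. By the equation, they are locally Lipschitz continuous in $t$.
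\end{proof}

\section{Conclusion: proof of Theorems \ref{t1} and \ref{t2}}\label{end}

\begin{proof}[Proof of Theorem \ref{t1}]
By countability, it suffices to consider points $x_0$ in a fixed open set $O'$ with closure in $O$. Let $\chi\in C_c^\infty(O)$ equal one on $O'$. Then $\chi u$ solves \eqref{spde} in $\T$ with free terms $\chi f+f'$ and $\chi g_k+g'_k$. The commutator terms $f',g'_k$ have bounded paths in a negative Sobolev space and vanish on $O'$. Define
\[
\Theta_t=\sum_k\int_0^tS_\tau(\chi g_k)\,dW^k_\tau,\qquad w_t=S_t(\chi u_t)-\Theta_t .
\]
The process $\Theta$ is continuous in every Sobolev space. By Lemma \ref{lIW} b),
\begin{equation}\label{last}
dw=(\widehat Lw+F)\,dt+S_t\Big(f'-\sum_k\cY_kg'_k\Big)dt+\sum_kS_tg'_k\,dW^k_t,
\end{equation}
where $F=\widehat L\Theta+S_t(\chi f-\sum_k\cY_k(\chi g_k))$ belongs to $\cC$ almost surely.

Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant. We apply this to the last term of \eqref{last}, tested against a countable dense set of test functions in each ball with rational centre and radius. Outside one null set, we obtain
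\[
\p_tw=\widehat Lw+F\quad\text{in the interior of }J\times K,
\]
for all intervals $J$ and closed balls $K$ such that $\ph_t(K)\subset O'$ for $t\in J$.

Fix $\omega$ outside this null set and that of Proposition \ref{pH}. Suppose that \eqref{span} holds near $(t_0,x_0)$. Let $J$ be a small compact neighbourhood of $t_0$ in $[0,T]$, and let $K$ be a small closed ball centred at $\ph_{t_0}^{-1}(x_0)$. By Proposition \ref{pH}, the fields $\widehat X_i$ satisfy (H) on $J\times K$. By Corollary \ref{local}, $w$ has jointly continuous $x$-derivatives of all orders near $(t_0,\ph_{t_0}^{-1}(x_0))$. The same is then true of $\chi u_t=S_t^{-1}(w_t+\Theta_t)$ near $(t_0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $u$ is a solution, then by Lemma \ref{lIW} b) the process $w_t=S_tu_t$ almost surely solves $\p_tw=\widehat Lw$. Hence $u_t=\mathbf P_{t,s}u_s$ for all $s<t$.

Fix $\omega$ and apply Theorem \ref{t3} to $\widehat L$. The operators $S_t^{\pm1}$ are bounded on $L^1$ and $L^\infty$, uniformly in $t$. So statement ii) holds for $\mathbf P$ if and only if it holds for $\widehat P$. The kernels are related by
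\[
\mathbf\Gamma(t,x;s,y)=\frac{\rho_s(\hat y)}{\rho_t(\hat x)}\,\frac{\widehat\Gamma(t,\hat x;s,\hat y)}{|\det\nabla\ph_s(\hat y)|},\qquad\hat x=\ph_t^{-1}(x),\quad\hat y=\ph_s^{-1}(y).
\]
By the chain rule, statement iii) is equivalent to \eqref{gauss} for $\widehat\Gamma$. This proves the equivalence of i), ii) and iii). The last assertion follows from Proposition \ref{pH}, applied with $J=[0,T]$ to finitely many balls that cover $\T$.
\end{proof}

\end{document}
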